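\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\sr}{\mathbb{S}^2\times\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Degenerate elliptic Weingarten spheres]{Degenerate elliptic Weingarten spheres in $\sr$ and the Hopf problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an immersed sphere in $\sr$ whose principal curvatures $\kappa_1\geq\kappa_2$ satisfy $\kappa_1=f(\kappa_2)$, with $f$ non-increasing, locally Lipschitz and having a positive fixed point, is rotational and is determined by $f$ up to congruence. Thus ellipticity may degenerate arbitrarily in the direction of the smaller curvature. In the other direction one degenerate value can destroy the result: we construct a smooth Weingarten equation, elliptic except at one pair of principal curvatures, with a continuum of non-congruent, non-rotational embedded spheres.
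\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa_1\geq\kappa_2$ be the principal curvatures of an oriented surface in a Riemannian $3$-manifold. A \emph{Weingarten equation} is a relation
\begin{equation}\label{eq:W}
W(\kappa_1,\kappa_2)=0 .
\end{equation}
Up to the sign of $W$, it is \emph{elliptic} if $W_{\kappa_1}$ and $W_{\kappa_2}$ are positive on $W^{-1}(0)$, and \emph{degenerate elliptic} if they are non-negative. The \emph{Hopf problem} asks for the immersed spheres (compact surfaces of genus zero) that solve \eqref{eq:W}. Surfaces are of class $C^\infty$ unless we say otherwise.

In $\R^3$ the subject starts with Hopf \cite{H}. G\'alvez and Mira \cite{GM1} proved that a Weingarten sphere in $\R^3$ is round as soon as the equation is elliptic at the umbilics. G\'alvez, Mira and Tassi \cite{GMT} replaced the equation by a uniformly elliptic inequality near the umbilics. They also showed that its degenerate version, Alexandrov's inequality, is not enough; see \cite{MM} for an earlier convex counterexample of class $C^2$.

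In $\sr$, spheres of constant mean curvature are rotational by the theorem of Abresch and Rosenberg \cite{AR}. G\'alvez and Mira \cite{GM2} extended this to elliptic equations for which a certain rotational solution, the \emph{canonical example}, has bounded second fundamental form. Fern\'andez \cite{F} verified this condition for symmetric, uniformly elliptic equations, and concluded that each of them has exactly one sphere, which is rotational. These results rest on the local structure of solutions of elliptic PDEs.

Here we study how much ellipticity the Hopf theorem in $\sr$ really needs. It turns out that the two principal curvatures play different roles. The condition $W_{\kappa_2}>0$ can be relaxed to $W_{\kappa_2}\geq0$, and the symmetry and differentiability of the equation can be dropped (Theorem \ref{th:hopf}):

\medskip
\noindent{\bf Theorem A.} {\em Let $f:(b,\alpha]\to\R$ be continuous and non-increasing, with $f(\alpha)=\alpha>0$. Assume that $f$ is locally Lipschitz, or just locally H\"older with exponent greater than $1/2$, on $(b,\alpha)\cap(0,\alpha)$. Then, up to congruence, at most one immersed sphere in $\sr$ satisfies $\kappa_1=f(\kappa_2)$, and it is rotational and embedded.}
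\medskip

The function $f$ may be constant on any family of intervals, or everywhere. We also give a sharp growth condition on $f$ for the existence of the sphere. In contrast, the condition $W_{\kappa_1}>0$ cannot be relaxed in this way (Theorem \ref{th:counter}):

\medskip
\noindent{\bf Theorem B.} {\em There is a symmetric $W\in C^\infty(\R^2)$ whose zero set is a connected, regular, strictly decreasing curve, and which is elliptic except at one non-umbilical pair $\kappa_1>\kappa_2>0$, such that \eqref{eq:W} has a continuum of pairwise non-congruent, non-rotational embedded spheres in $\sr$.}
\medskip

This is not a Euclidean phenomenon: by \cite{GM1}, all spheres in $\R^3$ that solve the same equation are round.

We compare a sphere with the canonical example through the tensor introduced in \cite{GM1}. Without ellipticity we do not know that its zeros are isolated, so we estimate the degree of the whole zero set by Jacobian inequalities. For Theorem B we join two rotational spheres by a neck that meets them to infinite order, and then move their axes apart.

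Section \ref{sec:eq} fixes the class of equations, and Section \ref{sec:rot} constructs their canonical examples. Theorem A is proved in Section \ref{sec:hopf} and Theorem B in Section \ref{sec:counter}.

\section{The degenerate elliptic Weingarten equation}\label{sec:eq}

\begin{definition}
Let $-\infty\leq b<\alpha$. A function $f:(b,\alpha]\to\R$ is \emph{admissible} if it satisfies the hypotheses of Theorem A. We write $\cW_f$ for the class of oriented immersed surfaces in $\sr$ with $\kappa_1=f(\kappa_2)$, and call $\alpha$ the \emph{umbilical constant}.
\end{definition}

On such a surface $\kappa_1\geq\alpha\geq\kappa_2$. If $W$ is $C^1$, with $W_{\kappa_1}>0$ and $W_{\kappa_2}\geq0$, then a component of $W^{-1}(0)\cap\{\kappa_1\geq\kappa_2\}$ through a point $(\alpha,\alpha)$, $\alpha>0$, is the graph of an admissible function. Reversing the orientation changes the sign of $\alpha$, so all elliptic equations with $\alpha\neq0$ are included. For $\alpha=0$ see Remark \ref{re:zero}.

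\begin{remark}\label{re:trunc}
Given finitely many compact surfaces in $\cW_f$, we may replace $f$ by an affine function of slope $-1$ to the left of all the values taken by $\kappa_2$. So in questions of uniqueness we can assume
\begin{equation}\label{eq:growth}
b=-\infty,\qquad \int_1^\infty\frac{f(-t)}{t^2}\,dt=\infty .
\end{equation}
\end{remark}

Let $h$ be the height function of $\sr$. For a surface with unit normal $N$ and shape operator $S$, write $\partial_h=T+\nu N$ with $T$ tangent. We will use the structure equations (see \cite{D})
\begin{equation}\label{eq:struct}
\begin{gathered}
\nabla_XT=\nu SX,\qquad \nabla\nu=-ST,\\
(\nabla_XS)Y-(\nabla_YS)X=\nu\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big).
\end{gathered}
\end{equation}
We put $\theta=\arccos\nu$, $u=|T|=\sin\theta$ and $q=\kappa_1-\kappa_2$. The rotation by $\pi/2$ in the tangent plane is denoted by $J$.

\section{Rotational degenerate elliptic Weingarten surfaces}\label{sec:rot}

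Let $(x,\varphi)$ be geodesic polar coordinates on $\Sp^2$. Consider a unit speed profile curve with $\dot x=\cos\theta$, $\dot h=\sin\theta$, and the normal $N=-\sin\theta\,\partial_x+\cos\theta\,\partial_h$. The principal curvatures of the rotational surface are $\lambda=u\cot x$ along parallels and $\mu=\dot\theta=du/dx$ along meridians. The relation $\mu=f(\lambda)$ becomes
\begin{equation}\label{eq:ode}
u'(x)=f(u\cot x),
\end{equation}
and it implies
\begin{equation}\label{eq:lam}
\lambda'=\mu\cot x-\frac{u}{\sin^2x}=-D\cot x,\qquad D:=\lambda\sec^2x-f(\lambda),
\end{equation}
where the last expression is used for $x\neq\pi/2$. The set $D=0$ is the curve $\Upsilon$ in the phase space of \cite{F}. The H\"older condition is used only to keep the canonical orbit off this curve.

\subsection{The canonical example}

\begin{lemma}\label{lem:can}
Let $f$ be admissible and satisfy \eqref{eq:growth}. For some $x_e\in(0,\pi)$ there is an increasing solution $u\in C^1[0,x_e]$ of \eqref{eq:ode} with $u(0)=0$, $u'(0)=\alpha$, $u(x_e)=1$, and $\lambda'<0$ on $(0,x_e]$.
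\end{lemma}

\begin{proof}
Put $f=\alpha$ on $[\alpha,\infty)$, and take a solution on $[\ep,\pi/2]$ with $\lambda(\ep)=\alpha$. It satisfies $\alpha\leq u'\leq f(0)$. On an interval where $D<0$, the positive function $\lambda$ increases, and hence so does $D$. Since $D(\ep)>0$, we get $D\geq0$ on $[\ep,\pi/2)$. Therefore $\lambda\leq\alpha\leq u'\leq\alpha\sec^2x$. Letting $\ep\to0$ along a subsequence gives a solution with the same inequalities, $u(0)=0$ and $u'(0)=\alpha$.

Continue this solution until $u=1$. If $u<1$ on $(0,\pi)$, then with $c=u(\pi/2)$ we would have
\[
1\geq\int_{\pi/2}^\pi f(c\cot x)\,dx=\int_0^\infty\frac{c\,f(-t)}{c^2+t^2}\,dt=\infty .
\]
So $x_e$ exists.

For $x\geq\pi/2$, \eqref{eq:lam} gives $\lambda'<0$. Suppose that $D(x_1)=0$ for some $x_1\in(0,\pi/2)$. Then $0<\lambda(x_1)<\alpha$, so $f$ is H\"older with some exponent $\gamma\in(1/2,1]$ near $\lambda(x_1)$. The function $l(t)=\lambda(x_1-t)-\lambda(x_1)$ is non-decreasing, and there are $c,C>0$ such that
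\[
0\leq D(x_1-t)\leq C\,l(t)^\gamma-ct
\]
for small $t>0$. Thus $l>0$, $t\leq C'l^\gamma$ and $l'\leq C'l^\gamma$. It follows that $l\leq C't\,l^\gamma\leq C'^2l^{2\gamma}$, which is false for small $t$.
\end{proof}

Let $x_0:[0,1]\to[0,x_e]$ be the inverse of this solution, and set
\[
\lambda_0(u)=u\cot x_0(u),\qquad \mu_0=f(\lambda_0)=\frac1{x_0'},\qquad h_0(\theta)=\int_0^\theta\frac{\sin t}{\mu_0(\sin t)}\,dt .
\]
The profile $(x_0(\sin\theta),h_0(\theta))$, $0\leq\theta\leq\pi$, generates an embedded sphere $\Sigma_0$ of class $C^2$ with $\kappa_1=\mu_0=f(\kappa_2)$. Following \cite{GM2}, we call it the \emph{canonical example}. Note that $\lambda_0'<0$ and $\lambda_0<\alpha\leq\mu_0$ on $(0,1]$.

\begin{remark}\label{re:smooth}
If $f\in C^\infty(-\infty,\alpha]$, then $\Sigma_0$ is smooth. Only the points on the axis need comment. With $w=\tan^2x$ and time $\log\tan x$, equation \eqref{eq:lam} reads $\dot w=2w$, $\dot\lambda=f(\lambda)/(1+w)-\lambda$. After a smooth extension of $f$, the point $(0,\alpha)$ is a hyperbolic saddle, and our orbit lies in its unstable manifold. So $\lambda$ is a smooth function of $w$, and $h$ is a smooth even function of $x$.
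\end{remark}

\subsection{A first integral}
In terms of $u$, equation \eqref{eq:lam} becomes
\[
\frac{d\lambda}{du}=G(u,\lambda):=\frac{\lambda f(\lambda)-\lambda^2-u^2}{u\,f(\lambda)} .
\]

\begin{lemma}\label{lem:int}
Near the graph of $\lambda_0|_{(0,1]}$ there is a $C^1$ function $c(u,\lambda)$ that vanishes on the graph and satisfies $dc=c_\lambda(d\lambda-G\,du)$ and $c_\lambda>0$.
\end{lemma}

\begin{proof}
Near the graph $G<0$. The right-hand side of $du/d\lambda=1/G$ is continuous together with its $u$-derivative, so this equation has a $C^1$ flow. Let $1+c(u,\lambda)$ be the value at $\lambda_0(1)$ of the solution through $(u,\lambda)$. Then $c_u>0$ and $c_\lambda=-c_u/G$.
\end{proof}

\section{The Hopf theorem}\label{sec:hopf}

Until Theorem \ref{th:hopf}, $f$ is admissible and satisfies \eqref{eq:growth}, and $\Sigma\in\cW_f$ is an immersed sphere.

\subsection{Comparison with the canonical example}
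On $\Sigma^*=\{u>0\}$ let $e_1=T/u$ and $e_2=Je_1$. Define $S_0$ by $S_0e_1=\mu_0(u)e_1$ and $S_0e_2=\lambda_0(u)e_2$, and put $S_0=\alpha I$ where $u=0$. As in \cite{GM1}, we consider
\[
\sigma=S-S_0 .
\]
This tensor is continuous on $\Sigma$. Its zeros outside $\Sigma^*$ are the umbilics with horizontal tangent plane, which we call \emph{poles}. At a pole $\nabla T=\pm\alpha I$, so there are finitely many.

\begin{lemma}\label{lem:alg}
We have $\det\sigma\leq0$. At a point of $\Sigma^*$ where $\det\sigma=0$, we have $\kappa_1=\mu_0(u)$ and $Se_1=\kappa_1e_1$.
\end{lemma}

\begin{proof}
If $\sigma$ is semidefinite, then $\kappa_1-\mu_0$ and $\kappa_2-\lambda_0$ are both $\geq0$ or both $\leq 0$. As $f$ is non-increasing, $\kappa_1=\mu_0$. In particular $\sigma$ is not definite. If $\sigma\geq0$, then $\kappa_1\geq\langle Se_1,e_1\rangle\geq\mu_0$, so $Se_1=\kappa_1e_1$. If $\sigma\leq0$, a unit $\kappa_1$-eigenvector $E$ satisfies $\langle S_0E,E\rangle\geq\mu_0$, so $E=\pm e_1$.
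\end{proof}

Thus $\sigma$ vanishes exactly where its trace-free part does. In a positive orthonormal frame we represent that part by $Q=\sigma_{11}-\sigma_{22}+2i\sigma_{12}$. Let $U$ be a compact domain that carries such a frame, with $\sigma\neq0$ on $\partial U$. We define $\ind(U)$ as the degree of $Q:U\to\mathbb C$ over $0$, which does not depend on the frame. If the zeros of $\sigma$ are covered by disjoint domains $U_j$ of this kind, the Poincar\'e--Hopf theorem gives
\begin{equation}\label{eq:PH}
\sum_j\ind(U_j)=2\chi(\Sigma)=4 .
\end{equation}

We also need the position of the copy of $\Sigma_0$ tangent to $\Sigma$ at each point. Let $\Pi:\Sigma\to\Sp^2\subset\R^3$ be the projection. On $\Sigma^*$ write $N=un+\nu\partial_h$, and set
\[
y=\cos x_0(u)\,\Pi+\sin x_0(u)\,n\in\Sp^2,\qquad z=h-h_0(\theta).
\]
We have $d\theta=\langle Se_1,\cdot\rangle$, together with
\[
d\Pi=-\nu\langle e_1,\cdot\rangle n+\langle e_2,\cdot\rangle e_2,\qquad dn=\nu\langle e_1,\cdot\rangle\Pi-u^{-1}\langle Se_2,\cdot\rangle e_2 .
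\]
With $n^*=\cos x_0\,n-\sin x_0\,\Pi$, these give
\begin{equation}\label{eq:dy}
dy=\frac{\nu}{\mu_0}\langle\sigma e_1,\cdot\rangle\,n^*-\frac{\sin x_0}{u}\langle\sigma e_2,\cdot\rangle\,e_2,\qquad dz=-\frac{u}{\mu_0}\langle\sigma e_1,\cdot\rangle .
\end{equation}
So a connected open subset of $\Sigma^*$ on which $\sigma=0$ is mapped, with matching normals, into the copy of $\Sigma_0$ whose lowest point is $(y,z)$.

\subsection{Zeros away from the poles}
Let $\Omega\subset\Sigma^*$ be the open set where $q>0$ and $T$ is not orthogonal to the $\kappa_1$-direction. By Lemma \ref{lem:alg} it contains all points of $\Sigma^*$ with $\det\sigma=0$. On $\Omega$ take the principal frame $E_1$, $E_2=JE_1$ with $SE_1=\kappa_1E_1$ and $T_1:=\langle T,E_1\rangle>0$. Put
\[
m=-\langle T,E_2\rangle,\qquad v=\kappa_2-\lambda_0(u),\qquad F=v+im .
\]
In the frame $(e_1,e_2)$ we have $\operatorname{Im}Q=2qT_1m/u^2$. Where $m=0$, the real part $\operatorname{Re}Q=f(\kappa_2)-f(\lambda_0)-v$ has the sign of $-v$. So $Q$ and $-\overline F$ have the same zeros, and the linear homotopy between them creates no new ones. Hence $\ind(U)=-\deg(F,U)$ for $U\subset\Omega$.

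Let $\omega_j=\langle\nabla_{E_j}E_1,E_2\rangle$. Equations \eqref{eq:struct} give
\[
q\omega_1=E_2\kappa_1-\nu m,\quad q\omega_2=E_1\kappa_2+\nu T_1,\quad E_1m=T_1\omega_1,\quad E_2m=T_1\omega_2-\nu\kappa_2,
\]
as well as $uE_1u=\nu\kappa_1T_1$ and $uE_2u=-\nu\kappa_2m$. Consider the form $\vartheta=d\kappa_2-G(u,\kappa_2)\,du$. Since $G(u,\kappa_2)=(q\kappa_2-u^2)/(u\kappa_1)$, we obtain
\begin{equation}\label{eq:cod}
\begin{gathered}
\vartheta(E_1)=\frac q{T_1}\Big(E_2m+\frac{\nu\kappa_2m^2}{u^2}\Big),\qquad \vartheta(E_2)=E_2\kappa_2+O(|m|),\\
E_1m=\frac{T_1}{q}(E_2\kappa_1-\nu m).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:deg}
If $U\subset\Omega$ is a compact domain and $F\neq0$ on $\partial U$, then $\deg(F,U)\geq0$. That is, $\ind(U)\leq0$.
\end{lemma}

\begin{proof}
By excision we may assume that the function $c=c(u,\kappa_2)$ of Lemma \ref{lem:int} is defined on $U$ and has the sign of $v$. Then $F$ and $c+im$ have the same degree. The monotonicity of $f$ gives $(E_2\kappa_1)(E_2\kappa_2)\leq0$. Hence, by \eqref{eq:cod},
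\[
(dc\wedge dm)(E_1,E_2)=c_\lambda\Big(\frac q{T_1}(E_2m)^2-\frac{T_1}q(E_2\kappa_1)(E_2\kappa_2)\Big)+O(|m|)\geq-C|m| .
\]
Fix $\delta>0$ such that $(c,m)$ omits $[-\delta,\delta]^2$ on $\partial U$. For $0<\ep<\delta$,
\[
2\delta\ep\deg(F,U)=\int_{\{|c|<\delta,\ 0<m<\ep\}}dc\wedge dm\geq-C\ep\operatorname{Area}(U\cap\{0<m<\ep\}).
\]
The area tends to $0$ with $\ep$.
\end{proof}

\begin{remark}\label{re:carleman}
Suppose that, on some open subset of $\Omega$, the functions $\kappa_2$ and $\lambda_0(u)$ take values in an interval on which $f$ is smooth. Then $dv=\vartheta+O(|v|)$ there, and \eqref{eq:cod} gives
\begin{equation}\label{eq:sys}
E_1v=A_1E_2m+O(|F|),\qquad E_1m=-A_2E_2v+A_0m .
\end{equation}
The $A_j$ are smooth, with $A_1=q/T_1>0$ and $A_2=-T_1f'(\kappa_2)/q\geq0$. Where $A_2>0$ this is an elliptic system. There, by Carleman's theorem (see \cite{BN}), each zero of $F$ is isolated or is an interior point of the zero set.
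\end{remark}

\subsection{The poles}
The gradient of a function without local extrema has non-positive index at an isolated zero. This classical fact is used for the Hopf problem in \cite{GMT}. We need a variant for arbitrary zero sets.

\begin{lemma}\label{lem:top}
Let $y=(y_1,y_2)$ be a $C^1$ map near a smooth closed disk $D\subset\R^2$. Assume that $\Jac y$ does not change sign and has no zeros on $\partial D$. Then the winding number of $\nabla y_1$ along $\partial D$ is non-positive.
\end{lemma}

\begin{proof}
Take a slightly larger open disk $D'$ with $\Jac y\neq0$ on $\overline{D'\setminus D}$. Let $\psi$ be a Morse function with distinct critical values, $C^1$-close to $y_1$ on $\overline{D'}$. Its critical points lie in $D$, and we must show that their indices have non-positive sum. A \emph{level disk} will be a closed disk $\Delta\subset D'$ bounded by a regular closed level curve of $\psi$. The indices in a level disk add up to $1$, and two level disks are nested or disjoint.

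We claim that all level disks lie in $D$. Since $\int_\Delta d\psi\wedge dy_2=0$, we have $\int_\Delta|\Jac y|\leq C\|\psi-y_1\|_{C^1}$. At each $p\in\partial D$ there are two opposite open sectors with vertex $p$, of a size independent of $p$ and $\psi$, on which $\psi>\psi(p)$ and $\psi<\psi(p)$ respectively. As $\psi$ is constant on $\partial\Delta$, a level disk containing $p$ contains one of them. This contradicts the integral bound when $\psi$ is close to $y_1$. So $\Delta$ misses $\partial D$. It contains a critical point, and the claim follows.

Consider the sets of critical points contained in level disks, and choose a disk for each maximal such set. We get disjoint disks $\Delta_1,\dots,\Delta_k$ containing all local extrema. Push $\partial\Delta_i$ outwards by the flow of $\pm\nabla\psi/|\nabla\psi|^2$. The resulting level disks stay in $D$, so in finite time their boundaries run into a critical point $s_i$. By maximality $s_i$ lies in no level disk. So it is a saddle, and the boundaries converge to one or two loops in its level set.

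Suppose that $s_i=s_j$ with $i\neq j$. The two families of disks are disjoint, so they cannot both exhaust the inside of the same loop. Thus all four branches of the level set at $s_i$ close up into loops. A nearby closed level curve then surrounds $s_i$, which is impossible. So there are at least $k$ saddles outside the $\Delta_i$, and the sum of the indices is at most $k-k=0$.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $p$ be a pole. Either $\sigma\equiv0$ near $p$, or there are arbitrarily small disks $D$ around $p$ with $\sigma\neq0$ on $\partial D$ and $\ind(D)\leq0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $f>\alpha$ on $(-\infty,\alpha)$.} For small $t>0$, the component $D_t$ of $\{u\leq t\}$ containing $p$ is a smooth disk. By \eqref{eq:dy}, $dy=B\circ\sigma$, where $B$ extends continuously to $p$ with value $-\alpha^{-1}d\Pi$. So $y$ is $C^1$ near $p$ and, in suitably oriented charts, $\Jac y$ is a positive multiple of $\det\sigma\leq0$.

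Suppose that $\det\sigma<0$ on $\partial D_t$. We have $\nabla y_1=\sigma V$ for a continuous field $V$ without zeros on $D_t$. Along $\partial D_t$, $\sigma$ is homotopic through invertible matrices to its trace-free part, which is the map $V\mapsto Q\overline V/2$. So $\ind(D_t)$ is the winding number of $\nabla y_1$, and Lemma \ref{lem:top} gives $\ind(D_t)\leq0$.

We may therefore assume that, for every small $t$, there is $p_t\in\partial D_t$ with $\det\sigma(p_t)=0$. By Lemma \ref{lem:alg}, $\kappa_1(p_t)=\mu_0(t)$, and these values fill a nondegenerate interval in $(\alpha,\infty)$. Only countably many values are taken more than once by $f$. By Sard's theorem, we can choose $t$ so that $\mu_0(t)$ is not one of them and $d\kappa_1(p_t)\neq0$. Then $\kappa_2(p_t)=\lambda_0(t)$.

On a short arc through $p_t$ we can write $\kappa_2=g(\kappa_1)$, with $g$ smooth and $f\circ g={\rm Id}$. As $g$ is injective, $g'\neq0$ on a dense open set. Hence there is an open interval $I$ of small radii such that $f$ is smooth, with $f'<0$, on $\lambda_0(I)$. In the annulus $\bigcup_{t\in I}\partial D_t$ all the points $p_t$ are then zeros of $\sigma$, and Remark \ref{re:carleman} applies near each zero. The non-isolated zeros form a non-empty open and closed subset of the annulus. So $\sigma\equiv0$ there.

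Fix $t\in I$. Since $y$ is constant on $\partial D_t$, we have $\int_{D_t}\Jac y=0$. Thus $\det\sigma\equiv0$ on $D_t$. By Lemma \ref{lem:alg}, $D_t\setminus\{p\}\subset\Omega$ and $m\equiv0$ there. By \eqref{eq:cod}, $\vartheta(E_1)=0$, so Lemma \ref{lem:int} shows that $\{v=0\}$ is open and closed in each integral curve of $E_1$. All these curves reach $\partial D_t$, because $E_1u=\nu\kappa_1$. Hence $\sigma\equiv0$ on $D_t$.

\emph{Case 2: $f\equiv\alpha$ near $\alpha$.} Now $x_0(u)=u/\alpha$ for small $u$. Near $p$, the tensor $P=\alpha I-S$ satisfies $P\geq0$, $\det P=0$ and $P(p)=0$. In normal coordinates $X$ centered at $p$,
\[
P=P_2+O(|X|^3),\qquad \alpha I-S_0=\frac\alpha3\,JX\otimes JX+O(|X|^3),
\]
where the entries of $P_2$ are quadratic forms, $P_2\geq0$ and $\det P_2=0$. The Codazzi equation says that the cofactor matrix of $P_2$ has divergence $\alpha X$. By unique factorization in $\R[X_1,X_2]$, this matrix is either a quadratic form times a constant matrix of rank one, or $MX\otimes MX$ for a constant matrix $M$. The first option cannot have divergence $\alpha X$. The second gives $M^2+(\tr M)M=\alpha I$, that is,
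\[
2(\tr M)M=(\alpha+\det M)I .
\]
Put $\beta=\sqrt{\alpha/3}$. Then either $\tr M=0$ and $\det M=-\alpha$, or $M=\pm\beta I$.

In complex notation, $Q=-(\beta X-MX)(\beta X+MX)+O(|X|^3)$. If $\tr M=0$, both linear factors have determinant $\beta^2-\alpha<0$. Then $p$ is an isolated zero, and $\ind(D)=-2$ for small disks $D$.

If $M=\pm\beta I$, then $p$ is an isolated umbilic and $E_1=X/|X|+O(|X|)$. So all integral curves of $E_1$ near $p$ issue from $p$. The function $h+\nu/\alpha$ has gradient $PT/\alpha$, which is orthogonal to $E_1$. It is therefore constant near $p$, and $PT=0$, that is, $m=0$. The equation $\vartheta(E_1)=0$ now says that $\operatorname{arccot}(\kappa_2/u)-u/\alpha$ is constant along the curves. Its limit at $p$ is $0$. Hence $v=0$, and $\sigma\equiv0$ near $p$.
\end{proof}

\subsection{Continuation of a rotational cap}
Elliptic unique continuation is not available for \eqref{eq:sys}. Instead, we show that $F$ would have to wind arbitrarily often along circles just outside a cap, which Lemma \ref{lem:deg} forbids.

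\begin{lemma}\label{lem:cap}
If $\sigma\equiv0$ near a pole $p$, then $\Sigma$ is congruent to $\Sigma_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dy}, after an isometry $\Sigma$ agrees near $p$ with a neighborhood of the lowest point of $\Sigma_0$. Let $\theta_1\in(0,\pi]$ be the largest number such that the cap $\{\theta<\theta_1\}$ of $\Sigma_0$ lifts to $\Sigma$ through $p$. The lift is a local isometry, so it extends continuously to the closed cap. It is injective because $\Sigma_0$ is embedded. If $\theta_1=\pi$, it is onto and we are done.

Assume $\theta_1<\pi$, and let $\Gamma\subset\Omega$ be the boundary of the lifted cap. On $\Gamma$ we have $\sigma=0$, $\theta=\theta_1$ and $E_1\theta=\mu_0>0$. So $\Gamma$ is a smooth closed curve transverse to $E_1$. We will prove that $F\equiv0$ near $\Gamma$. By \eqref{eq:dy}, this contradicts the maximality of $\theta_1$.

\emph{Step 1: the system \eqref{eq:sys} holds near $\Gamma$.} On the cap $\kappa_2=\lambda_0(\sin\theta)$, and $\lambda_0'<0$. If $\theta_1\neq\pi/2$, it follows that $s=\pm(\kappa_2-\kappa_2|_\Gamma)$ is a defining function for $\Gamma$. Since $\kappa_1=f(\kappa_2)$ is smooth, $f$ is smooth near $\kappa_2|_\Gamma$.

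If $\theta_1=\pi/2$, then $\kappa_2-\lambda_0(1)$ vanishes to exactly second order along $\Gamma$. So it equals $s^2$ for a smooth defining function $s$. Now $\kappa_1=f(\lambda_0(1)+s^2)$ is a smooth even function of $s$, and hence a smooth function of $s^2$ by \cite{Wh}. So $f$ is smooth on an interval $[\lambda_0(1),\lambda_0(1)+\delta)$, which contains the values of $\kappa_2$ and $\lambda_0(u)$ near $\Gamma$.

In both cases \eqref{eq:sys} holds near $\Gamma$, and $\{A_2>0\}$ is a union of level circles of $s$. Take $s>0$ outside the cap. Complete it to positive coordinates $(s,\varphi)$, with $\varphi\in\R/2\pi\mathbb Z$ and $E_1\varphi=0$. Multiplying $m$ by $e^{-\psi}$, where $E_1\psi=A_0$, we may assume that $A_0=0$. This changes $A_1$ and $A_2$ by positive factors and does not affect degrees.

\emph{Step 2: $F$ has a zero on $\{s=t\}$ for every small $t>0$.} Otherwise there are $t_j\searrow0$ with $F\neq0$ on $\{s=t_j\}$. Let $n_j$ be the winding number of $F$ along this circle. By Lemma \ref{lem:deg}, $n_j\leq n_1$. Fix an integer $k>n_1$, and define $\rho=\cos k\varphi+i\rho_2$ by
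\[
E_1\rho_2=-A_2E_2(\cos k\varphi),\qquad \rho_2|_\Gamma=\sin k\varphi .
\]
On $U_j=\{0\leq s\leq t_j\}$ let $\Phi=\Phi_1+i\Phi_2=M_jF+\rho$. We choose the constant $M_j>0$ so large that, on $\{s=t_j\}$, $|\Phi|\geq1$ and $\Phi$ has winding number $n_j$. As $\Phi=e^{ik\varphi}$ on $\Gamma$, the degree of $\Phi$ over every point of the open unit disk is $n_j-k\leq-1$.

Where $|\Phi|<1$ we have $M_j|F|\leq1+|\rho|$. So on that set, with constants independent of $j$,
\[
|E_1\Phi_1-A_1E_2\Phi_2|\leq C,\qquad E_1\Phi_2=-A_2E_2\Phi_1,
\]
and therefore
\[
\Jac\Phi\geq A_1(E_2\Phi_2)^2-C|E_2\Phi_2|+A_2(E_2\Phi_1)^2\geq-C' .
\]
Thus $-\pi\geq\int_{\{|\Phi|<1\}}\Jac\Phi\geq-C'\operatorname{Area}(U_j)\to0$, a contradiction.

\emph{Step 3.} By Step 2 and Remark \ref{re:carleman}, $F\equiv0$ on each annulus close to $\Gamma$ where $A_2>0$. So $A_2E_2v\equiv0$ near $\Gamma$. Then \eqref{eq:sys} gives $E_1m=0$, whence $m\equiv0$. Finally $|E_1v|\leq C|v|$, whence $v\equiv0$.
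\end{proof}

\subsection{Uniqueness and existence}

\begin{theorem}\label{th:hopf}
Let $f$ be admissible.
\begin{enumerate}
\item Up to congruence, $\cW_f$ contains at most one immersed sphere, and it is rotational and embedded.
\item If \eqref{eq:growth} holds, there is a rotational sphere of class $C^2$ with $\kappa_1=f(\kappa_2)$. It is smooth if $f$ is smooth.
\item If $b=-\infty$ and the integral in \eqref{eq:growth} converges, then for small $\ep>0$ no immersed sphere satisfies the rescaled equation $\kappa_1=\ep f(\kappa_2/\ep)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) we may assume \eqref{eq:growth}, by Remark \ref{re:trunc}. Suppose that a sphere $\Sigma\in\cW_f$ is not congruent to $\Sigma_0$. By Lemmas \ref{lem:pole} and \ref{lem:cap}, its poles are contained in disjoint disks of non-positive index. The zeros of $\sigma$ outside these disks form a compact subset of $\Omega$. Cover it by disjoint compact domains in $\Omega$ that miss the disks and have no zeros on their boundaries. These have non-positive index by Lemma \ref{lem:deg}, contradicting \eqref{eq:PH}.

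Item (2) follows from Lemma \ref{lem:can} and Remark \ref{re:smooth}.

For (3), the proof of (1) shows that a sphere would yield a solution of $u'=\ep f(\ep^{-1}u\cot x)$ going from $0$ to $1$ within $[0,\pi)$. This gives
\[
1\leq\int_0^\pi\ep f(-|\cot x|/\ep)\,dx=2\int_0^\infty\frac{\ep^2f(-t)}{1+\ep^2t^2}\,dt .
\]
By dominated convergence the last integral tends to $0$ with $\ep$.
\end{proof}

For instance, taking $f\equiv\alpha$, an immersed sphere whose larger principal curvature is a constant $\alpha>0$ is a geodesic sphere of radius $1/\alpha<\pi$.

\begin{remark}\label{re:zero}
For an elliptic equation with $\alpha=0$, compact solutions are slices $\Sp^2\times\{h\}$ by the strong maximum principle. In the degenerate case this fails, so $\alpha>0$ is needed in Theorem \ref{th:hopf}. Take $u=e^{4-1/t}$, with $t=\frac12-x\in(0,\frac14]$. Then $\lambda>0>\mu$, $\lambda'<0<\mu'$, and $\lambda'/\mu'\to0$ as $t\to0$. So $\kappa_1=f(\kappa_2)$ for a decreasing $C^1$ function with $f(0)=0$. Reflecting at $u=1$ gives a neck that joins two slices smoothly. Attach two such necks to one slice along disjoint circles with non-antipodal centers, and close each with its own slice minus a disk. The result is a non-rotational immersed sphere.
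\end{remark}

\section{Non-rotational spheres}\label{sec:counter}

We now let the canonical orbit touch the curve $D=0$.

\subsection{The equation}
Fix $\alpha>0$ and $x_*\in(0,\pi/2)$ with $\alpha\tan x_*<1$. The sphere of constant mean curvature $\alpha$ has $\hat\lambda=\alpha(1-\tan^2\frac x2)$ and $\hat\mu=2\alpha-\hat\lambda$. Let $\chi$ be smooth, equal to $1$ near $0$, non-increasing on $[0,x_*]$, and equal to $(x-x_*)^2$ near $x_*$. On an interval slightly longer than $[0,x_*]$, put
\[
\lambda(x)=\alpha+\int_0^x\chi\hat\lambda',\qquad u=\lambda\tan x<1,\qquad \mu=u' .
\]
Since $\lambda\geq\hat\lambda>0$, on $(0,x_*]$ we have
\[
\mu'=\chi\hat\mu'+\chi'\hat\lambda'\tan x+2(\lambda-\chi\hat\lambda)\sec^2x\tan x>0 .
\]
Let $\lambda_*=\lambda(x_*)$, $\mu_*=\mu(x_*)$ and $q_*=\mu_*-\lambda_*$. The relation $\lambda=g(\mu)$ defines a smooth function on an interval slightly longer than $[\alpha,\mu_*]$. It equals $2\alpha-\mu$ near $\alpha$. Moreover $g'<0$ except at $\mu_*$, where $g'=g''=0>g'''$. Extend $g$ to $[\alpha,\infty)$ keeping these properties, with $g(\mu)=2\alpha-\mu$ for large $\mu$. Define $\phi$ by $\phi(\mu-g(\mu))=\mu+g(\mu)$, and consider
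\begin{equation}\label{eq:ex}
W(\kappa_1,\kappa_2):=\kappa_1+\kappa_2-\phi(|\kappa_1-\kappa_2|)=0 .
\end{equation}
As $\phi$ is constant near $0$, $W$ is a smooth function of the shape operator. We have $-1<\phi'<1$ except at $q_*$, where $1-\phi'$ has a zero of order two. So \eqref{eq:ex} is elliptic except at $(\kappa_1,\kappa_2)=(\mu_*,\lambda_*)$, where $W_{\kappa_1}=0$ and $W_{\kappa_2}=2$.

The set $W^{-1}(0)$ is the graph of the decreasing involution $f$ that equals $g$ on $[\alpha,\infty)$. This function is smooth except at $\lambda_*$. Near that point $f(\lambda)=k((\lambda-\lambda_*)^{1/3})$, with $k$ smooth and $k'(0)<0$. Rotational solutions of \eqref{eq:ex} are given by \eqref{eq:ode}. As in the proof of Lemma \ref{lem:can}, our solution $u$ continues past $x_*$, with $\lambda<\lambda_*$, until $u=1$. It generates a smooth embedded sphere $\Sigma_0$.

\subsection{A rotational neck}

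\begin{lemma}\label{lem:neck}
There are $x_n\in(0,x_*)$ and a smooth solution $u_1$ of \eqref{eq:ode} on $[x_n,x_*]$ with the following properties: $u<u_1<1$ on $(x_n,x_*)$, $u_1(x_n)=1$, $u_1'(x_n)<0$, and $u_1-u$ vanishes to infinite order at $x_*$.
\end{lemma}

\begin{proof}
Put $t=x_*-x$, so that $\lambda(x)-\lambda_*=t^3p(t)$ with $p(0)>0$. For $u_1=u+t^3\zeta$, equation \eqref{eq:ode} reads
\[
(t^3\zeta)_t=k\big(tp^{1/3}\big)-k\big(t(p+\zeta\cot x)^{1/3}\big)=t\zeta A(t,\zeta).
\]
Here $A$ is smooth, and $A-3t\geq c>0$ on $[0,t_1]\times[0,1]$ for small $t_1$. Thus $\zeta_t=\zeta(A-3t)/t^2$. The solution with $\zeta(t_1)=1$ satisfies $0<\zeta\leq Ce^{-c/t}$ on $(0,t_1]$. By the equation, all its derivatives tend to $0$ with $t$. If $t_1$ is small, $u_1<1$ on this range.

Continue $u_1$ towards $x=0$. Since $f$ decreases, $u_1-u$ grows as $x$ decreases. So $\lambda_1:=u_1\cot x>\lambda_*$, and $\lambda_1\to\infty$. Near $0$ both solutions satisfy $u'=2\alpha-u\cot x$, so $u_1-u$ is a positive multiple of $1/\sin x$. Hence there is a largest $x_n<x_*$ with $u_1(x_n)=1$, and $u_1'(x_n)\leq0$. If this derivative were zero, \eqref{eq:lam} would give $\lambda_1'(x_n)<0$. Then $u_1'=f(\lambda_1)>0$ just to the right of $x_n$, which is impossible.
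\end{proof}

Reflect the corresponding profile at $x_n$. We obtain a smooth neck $x=r_0(h)$, $|h|\leq\ell$, with $r_0$ even, $r_0(\ell)=x_*$ and $r_0'(\ell)>0$. At each boundary circle it joins smoothly a copy of $\Sigma_0$ with a polar cap removed. The union is a smooth embedded rotational sphere that solves \eqref{eq:ex}.

For $|h|<\ell$, we have $q=q_*$ only where $\lambda_1=\mu_*$. At such points $\lambda_1'<0$ by \eqref{eq:lam}. Also $\lambda_1(x_n)>\mu_*$, because $u_1'(x_n)<0<f(\mu_*)$. So this happens on exactly two circles $h=\pm h_1$, with $0<h_1<\ell$. On them $dq\neq0$, and the direction of $\kappa_1$ is that of the parallels. On the boundary circles $dq\neq0$ as well, but the direction of $\kappa_1$ is that of the meridians.

\subsection{Perturbation of the neck}
Let $\mathcal R_\eta$ be the rotation of $\Sp^2$ that moves the point $x=0$ a distance $\eta$ along the meridian $\varphi=0$. Let $\chi_0(h)$ be smooth, equal to $0$ for $h\leq-h_1/3$ and to $1$ for $h\geq h_1/3$. For small $\tau,\eta$, the map
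\[
\Psi_{\tau,\eta}(p,h)=\big(\mathcal R_{\eta\chi_0(h)}p,\ h+\tau\chi_0(h)\big)
\]
is a diffeomorphism of $\sr$. It is an isometry on each component of $\{|h|\geq h_1/3\}$. For a function $r(h,\varphi)$ on $\mathcal C=(-\ell,\ell)\times\Sp^1$, let $\cF_{\tau,\eta}[r]$ be the value of $-W$ on the image of the graph $x=r$ under $\Psi_{\tau,\eta}$. This is a smooth degenerate elliptic operator.

The linearization of $\cF_{0,0}$ at $r_0$ is invariant under rotations and reflections in $\varphi$, and it annihilates the Jacobi fields $r_0'$ and $\cos\varphi$. So it has the form
\[
L=a_2(h)\partial_h^2+a_1(h)\partial_h+a_0(h)(\partial_\varphi^2+1).
\]
By the description of the degenerate circles, $a_2>0$ on $(-\ell,\ell)$, with zeros of order two at $\pm\ell$, and $a_0\geq0$ vanishes only at $\pm h_1$. Since $\lambda=\cot r/\sqrt{1+r'^2}$ on rotational graphs,
\[
a_1(\ell)=2\cot x_*\;r_0'(\ell)\,(1+r_0'(\ell)^2)^{-3/2}>0 .
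\]

Let $R(h)>0$ be smooth and even, equal to $1/(\ell-|h|)$ near the ends. Give $\mathcal C$ the metric $R^4dh^2+R^2d\varphi^2$. Its ends are exteriors of Euclidean disks, with polar coordinates $(R,\varphi)$. On them
\[
R^{-2}L=\tilde a_2\partial_R^2+\tilde a_1\partial_R+a_0R^{-2}(\partial_\varphi^2+1),
\]
where $\tilde a_2,\tilde a_1,a_0$ are smooth functions of $1/R$, positive at $0$. So $R^{-2}L$ is uniformly elliptic on the ends, and we can fix $\delta,c>0$ such that
\begin{equation}\label{eq:barrier}
R^{-2}L\,e^{-\delta R}\leq-c\,e^{-\delta R}\qquad\text{for large }R .
\end{equation}
Let $X^k=e^{-\delta R}C^{k,1/2}(\mathcal C)$, with the norm $\|\cdot\|_k$ defined by this metric, and let $|w|_0=\sup e^{\delta R}|w|$. Functions in $\bigcap_kX^k$ extend smoothly to $h=\pm\ell$ and vanish there to infinite order.

We regularize the interior degeneracy. Take a smooth $\chi_1(h)\geq0$ with compact support in $\{h_1/2<|h|<\ell\}$, equal to $1$ near $\pm h_1$. Put
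\[
\cG_\ep(w,\tau,\eta)=R^{-2}\big(\cF_{\tau,\eta}[r_0+w]+\ep\chi_1w_{\varphi\varphi}\big).
\]
For $w\in X^6$, the $(h,\varphi)$-derivatives of order at most two lie in $R^4X^4$. In the nonlinear terms these powers of $R$ are absorbed by the exponential weight. So $\cG_\ep$ is a smooth map from a neighborhood of $0$ in $X^6\times\R^2$ to $X^4$, with $\cG_\ep(0)=0$. We work in the region
\begin{equation}\label{eq:small}
\|w\|_6,\ |\tau|,\ |\eta|\leq\delta_0,\qquad 0<\ep\leq\delta_0,
\end{equation}
with $\delta_0$ small. There the coefficients of $\tilde L=D_w\cG_\ep$ differ from those of $R^{-2}L$ by $O(\delta_0)$ in $C^{4,1/2}(\mathcal C)$. In particular \eqref{eq:barrier} holds for $\tilde L$, with a smaller $c$. Near $h=\pm h_1$ the principal part of $\cF_{\tau,\eta}$ is non-negative and its $\partial_h^2$-coefficient is positive. Thus $\tilde L$ is uniformly elliptic on $\mathcal C$ for each fixed $\ep$.

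Consider the limit problem
\begin{equation}\label{eq:ker}
L(\dot w-\dot\tau\chi_0r_0')=0,\qquad |\dot w|_0<\infty,
\end{equation}
in the sense of distributions. For $j\neq0$, the Fourier coefficient $w_j(h)$ of $\dot w$ solves $a_2w_j''+a_1w_j'+a_0(1-j^2)w_j=0$ and tends to $0$ at $\pm\ell$. So it vanishes, by the maximum principle. Hence $\dot w-\dot\tau\chi_0r_0'$ is a solution of the equation for $j=0$ that tends to $0$ at $-\ell$, and its limit at $\ell$ determines $\dot\tau$. The solution $r_0'$ does not tend to $0$ at $-\ell$. So the solutions $(\dot w,\dot\tau)$ of \eqref{eq:ker} form a space of dimension at most one. We can thus fix a point $p_0$ near the lower end such that only the zero solution has $\dot w(p_0)=0$. Let $Y=\{w\in X^6:w(p_0)=0\}\times\R$.

\begin{lemma}\label{lem:lin}
If $\delta_0$ is small, then $\mathcal L=D_{(w,\tau)}\cG_\ep:Y\to X^4$ is an isomorphism throughout \eqref{eq:small}. Moreover
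\[
|\dot w|_0+|\dot\tau|\leq C\,|\mathcal L(\dot w,\dot\tau)|_0,
\]
with $C$ independent of $w,\tau,\eta,\ep$.
\end{lemma}

\begin{proof}
Fix a small $\rho>0$. On the bands $||h|-h_1|\leq\rho$, the function $2\rho^2-(|h|-h_1)^2$ is a positive strict supersolution of $\tilde L$, uniformly in \eqref{eq:small}. On the ends we have \eqref{eq:barrier}. The maximum principle in these regions gives
\begin{equation}\label{eq:K}
|\dot w|_0\leq C\Big(\sup_K|\dot w|+|\dot\tau|+|\mathcal L(\dot w,\dot\tau)|_0\Big),
\end{equation}
where $K\ni p_0$ is a fixed compact set that misses the circles $h=\pm h_1$.

Suppose that the estimate fails for every $\delta_0$. Then there are parameters $(w,\tau,\eta,\ep)$ tending to $0$, and $(\dot w_j,\dot\tau_j)\in Y$, with $|\dot w_j|_0+|\dot\tau_j|=1$ and $|\mathcal L_j(\dot w_j,\dot\tau_j)|_0\to0$. A subsequence converges weakly to a solution of \eqref{eq:ker}. By interior $W^{2,p}$ estimates \cite{GT}, the convergence is uniform near $K$. The limit vanishes at $p_0$, so it is zero. This contradicts \eqref{eq:K}.

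Finally, subtract from $\tilde L$ a large compactly supported function, so that \eqref{eq:barrier} holds on all of $\mathcal C$. By the maximum principle and Schauder theory, the resulting operator is an isomorphism $X^6\to X^4$. So $\tilde L$ is Fredholm of index $0$, and so is $\mathcal L$. Being injective, $\mathcal L$ is an isomorphism.
\end{proof}

For higher derivatives we use the Bernstein method as in \cite{OR}, together with Oleinik's inequality \cite[Lemma 1.7.1]{OR}. It states that if $(a^{ij})\geq0$ has bounded $C^2$ norm on an open set, then on compact subsets
\[
\Big(\sum_{i,j}\partial_la^{ij}M_{ij}\Big)^2\leq C\sum_{i,j,n}a^{ij}M_{in}M_{jn}
\]
for all symmetric matrices $M$, with $C$ depending only on that norm and on the sets.

\begin{lemma}\label{lem:high}
If $\delta_0$ is small, every solution of $\cG_\ep(w,\tau,\eta)=0$ in \eqref{eq:small} satisfies $\|w\|_k\leq C_k$ for all $k$, with $C_k$ independent of the solution and of $\ep$.
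\end{lemma}

\begin{proof}
The solution is smooth because $\ep>0$. Outside a fixed small neighborhood of the circles $h=\pm h_1$, the ellipticity is uniform in $\ep$. There the bounds follow by differentiating the equation and applying interior Schauder estimates on balls of fixed radius, on which the weight is comparable to a constant.

Inside that neighborhood we use the coordinates $(h,\varphi)$. Put $r=r_0+w$ and let $t=q-q_*$, computed on the graph of $r$. Let $\mathcal M=a^{ij}\partial_{ij}+b^i\partial_i$ be $\tilde L$ without its term of order zero. Then $t$ and $a^{ij}$ are bounded in $C^2$, and $a^{ij}t_it_j\geq c>0$. For each $\rho>0$, the equation is elliptic on $\{|t|\geq\rho/2\}$ uniformly in $\ep$. So all derivatives of $r$ are bounded on $\{|t|\geq\rho\}$, in terms of $\rho$.

Let $k\geq7$, assume that $r$ is bounded in $C^{k-1}$, and put $V=1+\sum_{|\gamma|=k}(\partial^\gamma r)^2$. Applying $\partial^\gamma$ to the equation gives
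\[
\mathcal M\,\partial^\gamma r=-\sum_l\gamma_l\,(\partial_la^{ij})\,\partial^{\gamma-1_l}r_{ij}+O(\sqrt V),
\]
where $1_l$ is the $l$-th unit multi-index. Indeed, each remaining term contains no derivative of order above $k$, and at most one of order $k$. Let $E=\sum_{|\gamma|=k}a^{ij}\,\partial^\gamma r_i\,\partial^\gamma r_j\geq0$. By Oleinik's inequality,
\[
\mathcal MV\geq2E-C\sqrt{VE}-CV\geq-C'V .
\]
On $\{|t|\leq\rho\}$, the positive function $\psi=2\rho^2-t^2$ satisfies $(\mathcal M+C')\psi\leq-2c+C''\rho$. Choose $\rho=\rho(k)$ so that this is negative. Then $V/\psi$ attains its maximum over $\{|t|\leq\rho\}$ on $\{|t|=\rho\}$, where it is bounded. So $r$ is bounded in $C^k$, and we conclude by induction.
\end{proof}

\begin{theorem}\label{th:counter}
For every small $\eta>0$ there is a smooth embedded sphere $\Sigma_\eta\subset\sr$ that satisfies \eqref{eq:ex}. These spheres are not rotational, and no two of them are congruent.
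\end{theorem}

\begin{proof}
Fix $\ep\in(0,\delta_0]$. By Lemma \ref{lem:lin} and the implicit function theorem, there is a $C^1$ curve $(w(\eta),\tau(\eta))\in Y$ of solutions of $\cG_\ep=0$, starting at $0$. As long as it satisfies \eqref{eq:small}, the same lemma gives $|w'(\eta)|_0+|\tau'(\eta)|\leq C$, and Lemma \ref{lem:high} gives $\|w(\eta)\|_7\leq C$. By interpolation the curve is H\"older continuous in $Y$, with constants independent of $\ep$. So it extends, staying within \eqref{eq:small}, to an interval $[0,\eta_0]$ independent of $\ep$.

Fix $\eta\in(0,\eta_0]$ and let $\ep\to0$. By Lemma \ref{lem:high}, a subsequence converges to a solution of $\cF_{\tau,\eta}[r_0+w]=0$ with $w\in\bigcap_kX^k$. The graph of $r_0+w$ agrees with the rotational neck to infinite order at $h=\pm\ell$. Attach to it the two pieces of $\Sigma_0$ and apply $\Psi_{\tau,\eta}$, which is an isometry on each piece. We obtain a smooth embedded sphere $\Sigma_\eta$ that solves \eqref{eq:ex}.

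The height function of $\Sigma_\eta$ has exactly two critical points, and their projections to $\Sp^2$ are at distance $\eta$. This distance is invariant under congruence. For a rotational sphere it would be $0$ or $\pi$.
\end{proof}

\begin{remark}
The function $f$ of this example is H\"older with exponent $1/3$, and it satisfies all the other hypotheses of Theorem A. If the graph of a decreasing function $f$ is a smooth regular curve, then near an interior point $f$ is either smooth or not H\"older with any exponent above $1/3$. So for such relations the H\"older hypothesis only excludes vertical tangents over $(0,\alpha)$, and one such tangent suffices for a counterexample. For non-smooth relations, our arguments do not decide the exponents in $(1/3,1/2]$.
\end{remark}

\end{document}
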